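\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Circ}{{\scriptstyle\bigcirc}}
\newcommand{\Sq}{\square}
\newcommand{\tr}{^{\mathrm t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pairs of Dehn twists: elementary proofs]
{Pairs of Dehn twists and maximal real\\ Lefschetz fibrations: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degtyarev and Salepci classified the ways of writing an element of the modular
group as a product of two Dehn twists, and they deduced that maximal real
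Jacobian Lefschetz fibrations are algebraic. We give short proofs of both
results. The first uses Euclid's algorithm and one sum of roots of unity. The
second exhibits a Weierstra{\ss} equation for each fibration and locates its
singular fibers by counting sign changes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An elliptic Lefschetz fibration over a disk is described by a sequence of Dehn
twists, one for each singular fiber, while its boundary remembers only their
product. It is natural to ask which products occur and how much information is
lost. The first nontrivial case is that of two twists. This case also governs the
real elliptic fibrations over the sphere whose real part is as large as possible.

Let $\Gamma=\mathrm{PSL}(2,\Z)$, write $\sim$ for conjugacy in $\Gamma$, and put
\[
L=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
R=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
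\]
A \emph{Dehn twist} is a conjugate of $R$. A \emph{word} is a finite, possibly
empty, string of the letters $L$ and $R$. Reading a word $A$ backwards and
exchanging the two letters gives its \emph{transpose} $A\tr$.

\begin{definition}
A \emph{$2$-factorization} of $g\in\Gamma$ is a pair $(a,b)$ of Dehn twists with
$ab=g$. \emph{Strong equivalence} of such pairs is generated by the Hurwitz move
$\sigma(a,b)=(aba^{-1},a)$. \emph{Weak equivalence} is generated by $\sigma$ and
simultaneous conjugation.
\end{definition}

Note that $\sigma$ commutes with conjugation and that
$\sigma^2(a,b)=g(a,b)g^{-1}$.

\subsection{Principal results}
We reprove the following four theorems of Degtyarev and Salepci
\cite[Theorems 1.4--1.6 and 1.8]{DS}. The terms used in the last one are
explained in subsection~\ref{ss.def}.

\begin{theorem}\label{th.exist}
An element of $\Gamma$ is a product of two Dehn twists exactly when it is
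conjugate to $RL^{-1}$, to $R^2$, or to $L^2AL^2A\tr$ for a word $A$.
\end{theorem}

Here $RL^{-1}$ is elliptic and $R^2$ is parabolic. The third element is the
parabolic element $L^4$ if $A$ is empty; otherwise it contains both letters and
is hyperbolic.

\begin{theorem}\label{th.two}
The $2$-factorizations of a hyperbolic element fall into at most two weak
equivalence classes. Those of an elliptic or parabolic element are all weakly
equivalent.
\end{theorem}

\begin{theorem}\label{th.strong}
If $g\not\sim L^4$, then weakly equivalent $2$-factorizations of $g$ are strongly
equivalent. The element $L^4$ has exactly two strong classes, represented by
$(R,L^{-2}RL^2)$ and $(LRL^{-1},L^{-1}RL)$.
\end{theorem}

\begin{theorem}\label{th.alg}
All maximal real Jacobian Lefschetz fibrations are algebraic.
\end{theorem}

In \cite{DS}, the first three theorems are obtained from the subgroup generated
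by the two twists. Its coset graph is found by means of \cite{Deg}, and its
generating pairs by a lemma on free groups. This leads to certain reflections of
a cyclic word, which are counted by analyzing the orbits of a dihedral group.
Orevkov \cite{Or15} gave a second proof that there are at most two strong
classes. He reaches the same reflections through a general theorem on
quasipositive $3$-braids, proved with planar graphs, and counts them by a case
analysis.

We need neither the subgroup nor the braids. A pair of twists is a pair of
rational points, and Euclid's algorithm brings it to a normal form by a
\emph{unique} conjugation. This lists all $2$-factorizations of an element,
together with the action of $\sigma$ (Proposition~\ref{p.list}). To count the
reflections we use a sum of roots of unity. That device is due to Hacking,
Tevelev and Urz\'ua \cite[\S4.2]{HTU}, who used it to bound the number of extremal
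P-resolutions of a cyclic quotient singularity. Urz\'ua and Vilches
\cite[proof of Theorem 2.8]{UV} applied it, for the same purpose, to binary cyclic
words of exactly the kind met here. We observe that the same sum also gives
Theorem~\ref{th.strong}.

The only earlier proof of Theorem~\ref{th.alg} known to us is the original one.
It treats fibrations with zero, one and two pairs of non-real singular fibers
separately, quoting the first case from Salepci's work. It rests on
\emph{dessins d'enfants}, on the description of trigonal $M$-curves as junctions
of cubics \cite{Or03,DIK}, and on the computation of monodromy from a dessin. We
replace all of this by the pair of polynomials \eqref{eq.pq}, which serves the
three cases at once. From the theory of real fibrations we quote only the basic
dictionary of Theorem~\ref{th.Salepci}.

Our polynomials are an instance of Viro's method \cite{Viro}, although no
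patchworking theorem is needed; their signs imitate the choices made in a
junction. Patchworked trigonal curves were used by Bihan and Mangolte \cite{BM}
to realize topological types of real elliptic surfaces, and their position with
respect to the ruling was studied by Bertrand and Brugall\'e \cite{BB}. Two ideas
are retained from \cite[\S6.2]{DS}: the letters of the relevant word $A$ come in
pairs, and a cuspidal fiber connects two real singular fibers with two conjugate
ones.

\subsection{Contents of the paper}
Section~\ref{S.mg} collects elementary facts about $\Gamma$, and
Section~\ref{S.class} proves Theorems~\ref{th.exist}--\ref{th.strong}.
Section~\ref{S.Lf} recalls how real fibrations are encoded,
Section~\ref{S.models} constructs the algebraic models, and Section~\ref{S.appl}
proves Theorem~\ref{th.alg}. The supplementary results of \cite{DS}, such as the
list of elements with two classes and the statements on deformations of trigonal
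curves, are neither used nor reproved.

\section{The modular group}\label{S.mg}

\subsection{Words and fixed points}
The group $\Gamma$ is the free product of the cyclic groups generated by
$\X=RL^{-1}$ and $\Y=LR^{-1}L$, of orders $3$ and $2$. One has $L=\X\Y$ and
$R=\X^2\Y$, whence
\begin{equation}\label{eq.id}
L\Y L=R,\qquad R\Y R=L,\qquad \Y A^{-1}\Y=A\tr\quad\text{for every word $A$}.
\end{equation}
The nonempty words are precisely the normal forms in the free product that begin
with $\X^{\pm1}$ and end with $\Y$. In particular, distinct words are distinct
elements of $\Gamma$.

Let $\Gamma$ act on $\Q\cup\{\infty\}$ by fractional linear maps:
\[
L(z)=z+1,\qquad R(z)=z/(z+1),\qquad \Y(z)=-1/z.
\]
The maps $L$ and $R$ take $(0,\infty)$ bijectively onto $(1,\infty)$ and $(0,1)$.
Hence, by Euclid's algorithm, each positive rational number equals $A(1)$ for
exactly one word $A$. The stabilizer of $0$ is generated by $R$. Therefore a Dehn
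twist $hRh^{-1}$ is determined by its only fixed point $h(0)$.

\subsection{Conjugate words}\label{ss.words}
Given a nonempty word $W=\ell_1\cdots\ell_N$, extend its letters periodically to
all integer indices. Define elements $P_j$, $j\in\Z$, by $P_0=1$ and
$P_j=P_{j-1}\ell_j$. They are pairwise distinct, $P_{j+N}=WP_j$, and
\[
W_j:=P_j^{-1}WP_j=\ell_{j+1}\cdots\ell_{j+N}.
\]
We think of $j$ as the \emph{position} between $\ell_j$ and $\ell_{j+1}$. The next
lemma is a form of the classical conjugacy theorem for free products.

\begin{lemma}\label{l.conj}
If $h\in\Gamma$ and $U=h^{-1}Wh$ is a word, then $h=P_j$ and $U=W_j$ for some
$j\in\Z$.
\end{lemma}

\begin{proof}
Put $V=W^kh=hU^k$ with $k$ large. Multiplication by $h$ affects only a bounded
part of a normal form, at one of its ends. So the normal form of $V$ begins like
that of $W$ and ends like that of $U$, and $V$ is a word. Now $W^nV=VU^n$ is an
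equality of words. For large $n$ it shows that $V$ is a prefix $P_i$ of $W^n$.
Thus $h=P_{i-kN}$.
\end{proof}

\section{The classification of $2$-factorizations}\label{S.class}

\subsection{Proof of Theorem~\ref{th.exist}}\label{ss.exist}
For a word $A$, put
\[
E_A=\bigl((LAL)R(LAL)^{-1},\,R\bigr).
\]
Substituting $R=L\Y L$, we find that the product of this pair is
\begin{equation}\label{eq.prod}
LAL\cdot L\,\Y A^{-1}\Y\,L=LAL\cdot LA\tr L\sim L^2AL^2A\tr.
\end{equation}

\begin{lemma}\label{l.normal}
Let $(a,b)$ be a pair of distinct Dehn twists that is not conjugate to
$(L^{-1},R)$. Then $(a,b)=hE_Ah^{-1}$ for a unique $h\in\Gamma$ and a unique
word~$A$.
\end{lemma}

\begin{proof}
The condition $h^{-1}bh=R$ determines $h$ up to a right factor $R^k$. Let $z\ne0$
be the fixed point of $h^{-1}ah$. As $R$ adds $1$ to $1/z$, exactly one choice of
$h$ gives $0\le1/z<1$. The value $z=\infty$ is excluded, since it means that
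$h^{-1}ah=\Y R\Y=L^{-1}$. Finally, the numbers $LAL(0)=1+A(1)$ run exactly once
through the rationals $z>1$.
\end{proof}

Thus every pair of Dehn twists is conjugate to $(L^{-1},R)$, to $(R,R)$, or to
some $E_A$. Taking products proves Theorem~\ref{th.exist}. \qed

\subsection{Proof of Theorem~\ref{th.two}}\label{ss.two}
The conjugacy class of the product $g$ tells these three kinds of pairs apart.
Indeed, only the first product has finite order, and Lemma~\ref{l.conj} separates
the other two. If $g\sim\X$, any two $2$-factorizations of $g$ are therefore
conjugate by an element of the centralizer $\langle g\rangle$ of $g$, and so they
differ by a power of $\sigma^2$. If $g\sim R^2$, both twists fix the only fixed
point of $g$, and the $2$-factorization is unique. In both cases there is a single
strong class.

In the remaining case we may assume that $g$ is a word $W$ conjugate to
\eqref{eq.prod}. Its length is $2m$ with $m\ge2$, and $m=2$ only for $W=L^4$. Call
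$j\in\Z$ an \emph{axis} if
\[
W_j=LAL\cdot LA\tr L
\]
for some word $A$. Then $j\pm m$ are axes too, with the word $A\tr$. Axes modulo
$m$ are the para-symmetries of \cite{DS} and the antisymmetries of \cite{Or15}. Put
\[
r_j=P_jRP_j^{-1},\qquad F_j=(r_{j+m},r_j).
\]

\begin{proposition}\label{p.list}
The map $j\mapsto F_j$ is a bijection from the set of axes to the set of
$2$-factorizations of $W$. For axes $j$ and $k$, one has $\sigma F_j=F_{j+m}$, and
$F_j$ is conjugate to $F_k$ if and only if $W_j=W_k$.
\end{proposition}

\begin{proof}
If $j$ is an axis with word $A$, then $P_{j+m}=P_jLAL$. So $F_j=P_jE_AP_j^{-1}$,
and its product is $W$ by \eqref{eq.prod}. Conversely, a $2$-factorization of $W$
has the form $hE_Ah^{-1}$. Then $h^{-1}Wh=LAL\cdot LA\tr L$, and
Lemma~\ref{l.conj} gives $h=P_j$ for an axis $j$ with word $A$. The uniqueness of
$h$ in Lemma~\ref{l.normal} gives injectivity, and that of $A$ gives the conjugacy
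criterion. The pairs $\sigma F_j$ and $F_{j+m}$ have the same product and the same
second entry, so they are equal.
\end{proof}

In particular, strong classes correspond to axes modulo $m$; this consequence is
the counterpart of \cite[Lemma 8]{Or15}. The first assertion of the next lemma,
with its proof, is the one taken from \cite{HTU,UV}.

\begin{lemma}\label{l.circle}
Let $m\ge3$. Then there are at most two axes modulo $m$. Moreover, $W_j=W_k$
implies $j\equiv k\pmod m$.
\end{lemma}

\begin{proof}
Put $e_i=1$ if $\ell_i=L$ and $e_i=-1$ if $\ell_i=R$. Let
$\omega=\exp(\pi\sqrt{-1}/m)$ and
\[
\Phi_j=\sum_{i=1}^{2m}e_{j+i}\,\omega^{2i-1}.
\]
This number depends only on the word $W_j$, and $\Phi_j=\omega^{-2j}\Phi_0$ by
periodicity. If $j$ is an axis, the real parts of the terms $i$ and $2m+1-i$
cancel, except for $i=1,m,m+1,2m$. Hence
\[
\operatorname{Re}\Phi_j=4\cos(\pi/m)\ne0.
\]
Since an axis exists, $\Phi_0\ne0$. So the $\Phi_j$, $j\bmod m$, are $m$ distinct
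points of a circle, which proves the second assertion. The points given by axes
lie on one line, so there are at most two of them.
\end{proof}

Thus a hyperbolic element has at most two strong classes, and hence at most two
weak ones. For $W=L^4$ all the words $W_j$ coincide, so all $2$-factorizations are
conjugate. \qed

\subsection{Proof of Theorem~\ref{th.strong}}
The cases $g\sim\X$ and $g\sim R^2$ were settled in subsection~\ref{ss.two}. Let
$m\ge3$. If $F_k$ is weakly equivalent to $F_j$, it is conjugate to some
$\sigma^tF_j=F_{j+tm}$. Then $W_k=W_{j+tm}$, so $k\equiv j\pmod m$, and the two
pairs are strongly equivalent. For $W=L^4$, every integer is an axis and $m=2$.
So there are two strong classes, represented by $F_{-2}$ and $F_{-1}$. These are
the pairs in the statement. \qed

\section{Real elliptic Lefschetz fibrations}\label{S.Lf}

\subsection{Real Lefschetz fibrations}\label{ss.def}
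A \emph{Jacobian Lefschetz fibration} is a relatively minimal genus one Lefschetz
fibration $X\to B=S^2$, with one node in each singular fiber, together with a
section. It is \emph{real} if $X$ and $B$ carry involutions that commute with the
projection and the section, the first preserving and the second reversing the
orientation. Their fixed point sets are denoted by $X_\R$ and $B_\R$.
Isomorphisms are pairs of orientation preserving diffeomorphisms respecting all
these data.

A real fibration is \emph{maximal} if $\beta_*(X_\R)=\beta_*(X)$, where $\beta_*$
is the total Betti number modulo $2$. It is \emph{algebraic} if $X$ and $B$ admit
complex structures making the projection and the section holomorphic and the
involutions anti-holomorphic.

For a maximal fibration $B_\R$ is nonempty, hence a circle, and we assume this
from now on. We orient $B_\R$ as the boundary of a hemisphere $B_+$.

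\subsection{Necklace diagrams}\label{ss.neck}
We recall Salepci's encoding, for a fibration with at least one real singular
fiber. Mark such a fiber by $\circ$ if its node is an isolated real point, and by
$\times$ if the node has two real branches. A nonsingular real fiber has one or
two real circles, and this number changes at each singular fiber. The segments of
$B_\R$ with two circles are the \emph{stones}. They are named after the marks at
their initial and terminal points:
\begin{equation}\label{eq.table}
\begin{array}{c|cccc}
\text{marks}&\times\,\times&\circ\,\circ&\times\,\circ&\circ\,\times\\
\text{stone}&\Sq&\Circ&>&<\\ \hline
\text{monodromy}\vphantom{\Big|}&R^2\Y&\Y R^2&L&R^{-1}
\end{array}
\end{equation}
We call $\Sq$ and $\Circ$ \emph{ovals}, and $>$ and $<$ \emph{arrows}. The sequence
of stones, read from a base point $b\in B_\R$ outside them, is the
\emph{necklace}.

Over a real point outside the stones, the first homology of the fiber has a
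\emph{canonical basis}, unique up to a common sign: it is the positive basis whose
two vectors are exchanged by the involution. So a path that joins two such points
and avoids the critical values has a monodromy in $\Gamma$. As in \cite{DS},
monodromies are multiplied in the order in which the paths are traversed, and a
positive lasso about a critical value gives a conjugate of $R$.

\begin{theorem}[Salepci \cite{S.thesis,S.inv,S.neck}]\label{th.Salepci}\leavevmode
\begin{enumerate}
\item The monodromy along a short path in $B_+$ that bypasses a stone, in the
direction of $B_\R$, is given by \eqref{eq.table}.
\item Over an invariant disk whose critical values are all real and whose two real
boundary points lie outside the stones, a real fibration with a section is
determined up to isomorphism by its sequence of stones.
\end{enumerate}
\end{theorem}

For (1) see \cite[\S3]{S.neck}; the matrices are normalized as in
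\cite[Table 1]{DS}. Part (2) is the classification by real Lefschetz chains,
which are translated into stones in \cite[\S4]{S.neck}.

Remove small neighborhoods of the stones from $B_+$. The remaining disk $\Omega$
contains some number $w$ of critical values. Choose disjoint lassoes about them,
based at $b$, whose product is $\partial\Omega$. Their monodromies
$(\mm_1,\dots,\mm_w)$ form the \emph{pendant}. Changing the lassoes amounts to
performing Hurwitz moves, and
\begin{equation}\label{eq.pendant}
\mm_1\cdots\mm_w=\text{the product of the monodromies of the stones}.
\end{equation}
The following lemma (cf.\ \cite[\S4.4]{DS}) is the usual statement that monodromy
determines a fibration.

\begin{lemma}\label{l.rigid}
Two real Jacobian Lefschetz fibrations with the same nonempty necklace and the
same pendant are isomorphic. A real Jacobian Lefschetz fibration without singular
fibers is algebraic.
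\end{lemma}

\begin{proof}
Choose an invariant metric on $X$. The Abel--Jacobi maps of the fibers $F$, based
at the section, identify the nonsingular part of the fibration equivariantly with
the bundle of tori $H_1(F;\R)/H_1(F;\Z)$. If there are no singular fibers, this
bundle is the product of $B$ and a torus with a linear orientation reversing
involution. Such a torus is a real elliptic curve, and the second assertion
follows.

For the first one, identify the two bases equivariantly, matching the base points,
stones and lassoes; below, this identification may be adjusted by an isotopy. By
Theorem~\ref{th.Salepci}(2), there is an isomorphism $\varphi$ over a thin
invariant disk containing $b$ and the stones. At $b$ it preserves the canonical
basis up to sign. A Dehn twist in $\Gamma$ comes from only one Dehn twist in
$\mathrm{SL}(2,\Z)$. Hence $\varphi_*$ intertwines the monodromies along the
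lassoes and, by symmetry, along their mirror images. So it extends to an
equivariant isomorphism $\psi$ of the local systems $H_1(F;\Z)$ over all regular
values.

Near a non-real critical value, $\psi$ is induced by an isomorphism of fibrations,
by the uniqueness of a neighborhood of a nodal fiber \cite{Mo}. Choose these
isomorphisms symmetrically and include them in $\varphi$. Now take invariant
metrics that correspond under $\varphi$ near all singular fibers. The Abel--Jacobi
maps turn $\psi$ into an isomorphism of the nonsingular parts, and it agrees with
$\varphi$ near the singular fibers.
\end{proof}

\subsection{Counts}\label{ss.counts}
Suppose that there are singular fibers. By the theorem of Moishezon and Livn\'e
\cite{Mo}, their number $\chi(X)$ is divisible by $12$ and $X$ is simply
connected. So $\beta_*(X)=\chi(X)\ge12$. If no singular fiber is real, then $X_\R$
consists of at most two tori or Klein bottles, and the fibration is not maximal.

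Otherwise, let there be $n_\circ$ stones $\Circ$, $n_\times$ stones $\Sq$ and $k$
arrows, and put $n=n_\circ+n_\times$. The surface $X_\R$ consists of $n_\circ$
spheres and the component containing the section. Counting Morse critical points
gives $\chi(X_\R)=2(n_\circ-n_\times)$. Hence
$\beta_*(X_\R)=4(n_\circ+1)-\chi(X_\R)=2n+4$, whereas $\beta_*(X)=2(n+k+w)$. So a
maximal fibration has
\begin{equation}\label{eq.max}
k+w=2,\qquad n\ge4.
\end{equation}

\section{Real Weierstra{\ss} models}\label{S.models}

\subsection{Weierstra{\ss} equations}
Let $d\ge2$ be even, and let $p$ and $q$ be real polynomials of degrees at most
$2d$ and $3d$. We regard $p$, $q$ and $\Delta=p^3-q^2$ as binary forms of degrees
$2d$, $3d$ and $6d$. These degrees are even, so signs make sense at $x=\infty$. If
all $6d$ zeros of $\Delta$ are simple, then
\[
y^2=z^3-3p(x)z+2q(x)
\]
defines an algebraic real Jacobian Lefschetz fibration over the $x$-sphere. We
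take the upper half-plane for $B_+$. The stones are the segments on which
$\Delta\ge0$. At a real zero of $\Delta$ the cubic equals $(z-c)^2(z+2c)$ with
$c^3=q(x)$. So the mark is $\times$ if $q>0$ and $\circ$ if $q<0$.

\subsection{The ovals}
Choose signs $\eta_0,\varepsilon_1,\dots,\varepsilon_d\in\{\pm1\}$ and a large
number $\lambda$. Put $\eta_l=\eta_0\varepsilon_1\cdots\varepsilon_l$ and
\begin{equation}\label{eq.pq}
p(x)=\sum_{0<i<2d}\alpha_i\lambda^{-3i^2}x^i,\qquad
q(x)=\sum_{0<j<3d,\ 3\nmid j}\gamma_j\lambda^{-2j^2}x^j,
\end{equation}
where $\alpha_{2l}=1$, $\alpha_{2l-1}=\varepsilon_l$ and $\gamma_{3l\pm1}=\eta_l$.
Both $p$ and $q$ have simple zeros at $0$ and $\infty$. So $\Delta$ has double
zeros there, which will be split in subsection~\ref{ss.cusps}.

\begin{lemma}\label{l.ovals}
For large $\lambda$, the other zeros of $\Delta$ are real and simple, and they
bound $3d-2$ ovals. In the order of increasing $|x|$, these are
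\[
K_1,\ J_1^\pm,\ K_2,\ J_2^\pm,\ \dots,\ J_{d-1}^\pm,\ K_d,
\]
where $J_l^\pm$ lies on the half-line $\pm x>0$ and $K_l$ on the half-line
$\varepsilon_lx>0$. Two ovals consecutive on $B_\R$ are of different types if and
only if they are $J_{l-1}^{-\varepsilon_l}$ and $J_l^{-\varepsilon_l}$ for some
$1<l<d$. Near $0$, on the side of $K_1$, the sign of $q$ is the same as at the
ends of $K_1$; likewise for $\infty$ and $K_d$.
\end{lemma}

\begin{proof}
Give the $i$-th term of $p$ the \emph{weight} $3i$, and the $j$-th term of $q$ the
weight $2j$. These weights $2,3,4,6,8,9,10,12,\dots,6d-2$ are distinct. Put
$x=\kappa\lambda^{2s}$ with $\kappa=\pm1$. The cube of a term of $p$, or the
square of a term of $q$, of weight $\nu$ has absolute value
$\lambda^{s^2-(s-\nu)^2}$. So, as $\lambda\to\infty$, the sign of $\Delta$ is
decided by the weight nearest to $s$, provided that it is unique. The sign is
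$\alpha_i\kappa^i$ if this weight is $3i$, and it is negative if this weight
belongs to $q$. Similarly, $q$ has the sign of its own term of nearest weight,
uniformly on compact sets of $s$ where that term is unique.

The weights next to $3i$ are $3i\pm\rho$, where $\rho=1$ for odd $i$ and $\rho=2$
for even $i$. Both belong to $q$. Hence, whenever $\alpha_i\kappa^i=1$, the
function $\Delta$ changes sign on each of the two intervals
\begin{equation}\label{eq.intervals}
|s-(3i\pm\rho/2)|\le1/4.
\end{equation}
This happens for $i=2l$ and both values of $\kappa$, which gives $J_l^\kappa$, and
for $i=2l-1$ and $\kappa=\varepsilon_l$, which gives $K_l$. We have found
$2(3d-2)=6d-4$ distinct zeros. So they are simple, and there are no others besides
$0$ and $\infty$.

On \eqref{eq.intervals}, $q$ has the sign of its term of weight $3i\pm\rho$. The
terms with $j=3l\pm1$ have the sign $\theta_l(\kappa)=\eta_l\kappa^{l+1}$. Thus the
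sign of $q$ is $\theta_l(\kappa)$ at both ends of $J_l^\kappa$, and it is
$\theta_{l-1}(\varepsilon_l)$ and $\theta_l(\varepsilon_l)$ at the ends of $K_l$.
Near $0$ and $\infty$ it is $\theta_0(\kappa)$ and $\theta_d(\kappa)$. The
remaining assertions follow, because
$\theta_l(\kappa)=\varepsilon_l\kappa\,\theta_{l-1}(\kappa)$ and because
$\theta_1$ and $\theta_{d-1}$ do not depend on $\kappa$.
\end{proof}

\subsection{The two cusps}\label{ss.cusps}
We say that an arrow is \emph{attached} to an oval $K$ if no other oval separates
them and the end of the arrow facing $K$ has the same mark as the ends of $K$. The
four possibilities are
\[
{<}\,\Sq,\qquad \Sq\,{>},\qquad {>}\,\Circ,\qquad \Circ\,{<}.
\]
Replace $p$ by $p+\delta_0+\delta_\infty x^{2d}$ with small nonzero real
$\delta_0$, $\delta_\infty$. The ovals and their marks persist.

\begin{lemma}\label{l.cusp}
If $\delta_0>0$, the double zero of $\Delta$ at $0$ splits into the two ends of an
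arrow attached to $K_1$. Denote the monodromy of this arrow by $a^{-1}$. If
$\delta_0<0$, the double zero splits into two non-real simple zeros, and the
boundary of an upper half-disk about $0$ containing one of them has monodromy $a$.
The same holds for $\delta_\infty$, $\infty$ and $K_d$.
\end{lemma}

\begin{proof}
Fix a small closed disk $D$ about $0$ that contains no other zero of $\Delta$ and
in which $|p(x)+\delta_\infty x^{2d}|^3<q(x)^2$ for all real $x\ne0$ and
$|\delta_\infty|\le1$. After a small perturbation, $\Delta$ has two zeros inside
$D$ and none on $\partial D$, and it is negative at the ends of the real diameter.

If $\delta_0>0$, then $\Delta(0)>0$, so there is one zero on each side of $0$. As
$q$ changes sign at $0$, these zeros bound an arrow. It is attached to $K_1$ by
Lemma~\ref{l.ovals}. The monodromy along the upper half of $\partial D$, from left
to right, is then $a^{-1}$, and by continuity it is $a^{-1}$ for all small
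$\delta_0$, $\delta_\infty$. If $\delta_0<0$, then $\Delta<0$ on the whole
diameter. So the two zeros are not real, the diameter has trivial monodromy, and
the boundary of the upper half-disk has monodromy $a$. At $\infty$, use the
coordinate $-1/x$.
\end{proof}

\section{Maximal Lefschetz fibrations are algebraic}\label{S.appl}

By Lemma~\ref{l.rigid} and subsection~\ref{ss.counts}, it suffices to consider a
fibration satisfying \eqref{eq.max}. Let $S_1,\dots,S_n$ be its ovals in order,
with $S_{i+n}=S_i$, and put the base point immediately before $S_1$.

\subsection{The word of a fibration}
Let $M_i$ be the product of the monodromies of $S_1,\dots,S_i$. The monodromy of
an arrow is $a^{-1}$, where $a=L^{-1}$ or $a=R$ is a Dehn twist. If the arrow lies
between $S_i$ and $S_{i+1}$, $1\le i\le n$, we call $M_iaM_i^{-1}$ its
\emph{twist}. Let $t_1,\dots,t_k$ be the twists of the arrows in order. The right
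side of \eqref{eq.pendant} equals $t_1^{-1}\cdots t_k^{-1}M_n$, so
\begin{equation}\label{eq.fact}
M_n=t_k\cdots t_1\,\mm_1\cdots\mm_w.
\end{equation}
Since $k+w=2$, this is a $2$-factorization.

Write the monodromy of $S_i$ as $u_iv_i$, where $(u_i,v_i)=(R,R\Y)$ for $\Sq$ and
$(u_i,v_i)=(\Y R,R)$ for $\Circ$. By \eqref{eq.id},
\begin{equation}\label{eq.link}
v_iu_{i+1}=\begin{cases}
L&\text{if $S_i$ and $S_{i+1}$ are of the same type},\\
R^2&\text{otherwise}.
\end{cases}
\end{equation}
Thus $W=u_1^{-1}M_nu_1=(v_1u_2)\cdots(v_nu_{n+1})$ is a word. From now on, all
twists and pendants are conjugated by $u_1$ in the same way. Then \eqref{eq.fact}
becomes a $2$-factorization of $W$. As $W$ has at least four letters, it is
conjugate neither to $\X$ nor to $R^2$. By Proposition~\ref{p.list}, the
factorization is $F_j=(r_{j+m},r_j)$ for an axis $j$.

Each oval $S_i$ occupies the position $j_i$ between the blocks $v_{i-1}u_i$ and
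$v_iu_{i+1}$ of the periodic word, with $j_1=0$. Every position between two
letters $L$ is of this form. Let $K$ and $K'$ be the ovals at the positions $j$
and $j+m$.

\begin{lemma}\label{l.arrow}
Let $c$ be an axis, and consider an arrow between $S_i$ and $S_{i+1}$. Its twist
equals $r_c$ if and only if one of these two ovals has position $c$ and the arrow
is attached to it.
\end{lemma}

\begin{proof}
The twist fixes the point
$\xi=P_{j_i}v_i(z)=P_{j_{i+1}}u_{i+1}^{-1}(z)$, where $z=\infty$ for $>$ and $z=0$
for $<$. There are three possibilities.
\begin{itemize}
\item The arrow is attached to $S_i$. Then $v_i(z)=0$ and $\xi=P_{j_i}(0)$.
\item It is attached to $S_{i+1}$. Then $u_{i+1}(0)=z$ and $\xi=P_{j_{i+1}}(0)$.
\item It is attached to neither. Then the two ovals are of different types and
$v_i(z)=R(\infty)$, so $\xi=P_{j_i+1}(\infty)$.
\end{itemize}
The twist $r_c$ fixes $P_c(0)$, and $P_c(0)\ne P_c(\infty)$. So it remains to see
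that $P_c(0)\notin P_l\{0,\infty\}$ for $l\ne c$. If $l>c$, then $P_c^{-1}P_l$ is a
word beginning with $L$, and it maps $\{0,\infty\}$ into $[1,\infty]$. If $l<c$,
then $P_l^{-1}P_c$ is a word ending with $L$, and it maps $0$ into $(0,\infty)$.
\end{proof}

Consequently, each arrow of the fibration is attached to $K$ or to $K'$. If there
are two arrows, one is attached to each.

\subsection{Proof of Theorem~\ref{th.alg}}
Write $W_j=LAL\cdot LA\tr L$. By \eqref{eq.link}, all maximal runs of the letter
$R$ in $A$ and in $A\tr$ have even length. Hence
\[
A=A_2\cdots A_{d-1},\qquad A_l\in\{L^2,R^2\},
\]
for some $d\ge2$. The word $W_j$ contains $d-2$ blocks $R^2$. Each of them is a
change of type in the cyclic sequence of ovals, so $d$ is even.

We now choose the parameters in Section~\ref{S.models}. For $1<l<d$, put
$\varepsilon_l=1$ if $A_l=L^2$ and $\varepsilon_l=-1$ if $A_l=R^2$. Apply the rule
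\eqref{eq.link} to the ovals of Lemma~\ref{l.ovals}. From $K_1$ to $K_d$ through
the ovals $J_l^+$ it gives $LAL$, and from $K_d$ back to $K_1$ through the ovals
$J_l^-$ it gives $LA\tr L$. Choose $\eta_0$ so that $K_1$ has the type of $K$. Then
the model and the given fibration have the same cyclic sequence of ovals, with
$K_1$ and $K_d$ corresponding to $K$ and $K'$.

The signs $\varepsilon_1$ and $\varepsilon_d$ are still free. They decide on which
side of $K_1$ the point $0$ lies, and on which side of $K_d$ the point $\infty$
lies. If an arrow is attached to $K$, put $0$ on the side of that arrow and take
$\delta_0>0$. Otherwise take $\varepsilon_1=1$ and $\delta_0<0$. Choose
$\varepsilon_d$ and $\delta_\infty$ from $K'$ in the same way. The type of an
attached arrow is determined by the oval and the side. So, by Lemma~\ref{l.cusp},
the model is an algebraic Lefschetz fibration with the same necklace as the given
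one, when read from the corresponding base point.

It remains to compare the pendants. If $w\le1$, they agree by \eqref{eq.pendant}.
If $w=2$, the given pendant is $F_j$. In the model, choose one of the two lassoes
to follow $\partial\Omega$ from the base point and then encircle the half-disk
about $0$. By Lemma~\ref{l.cusp}, its monodromy is the twist that an arrow attached
to $K_1$ would have at that place. By Lemma~\ref{l.arrow}, this twist is $r_c$ with
$c\equiv j\pmod{2m}$. A $2$-factorization of $W$ is determined by either of its
entries, so the pendant of the model is $F_c$ or $F_{c-m}$. Both are strongly
equivalent to $F_j$, so the two pendants agree after a change of lassoes.

By Lemma~\ref{l.rigid}, the given fibration is isomorphic to the model. \qed

\end{document}
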